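# Heavy traffic for shortest-of-d routing without fast switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ queues under shortest-of-$d$ routing at load $1-\varepsilon_N$, with independent Markov service environments switching at rate $\kappa_N$. Kalimulina obtained stationary and diffusion limits for $\varepsilon_N=1/N$ and $\kappa_N/N\to\infty$. We assume only that $\kappa_N$ is bounded away from zero. We find the stationary limits for every $\varepsilon_N\to0$, and the diffusion limit whenever $N\varepsilon_N\to\beta\in(0,\infty)$. At bounded switching rates the centering, profile, drift and variance all change. For nonconstant service, Kalimulina's stationary limit holds if and only if $\kappa_N/\log N\to\infty$. For constant service, the classical mean-field law is valid in heavy traffic if and only if $N\varepsilon_N\to\infty$.

## 1. Model and results

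Fix $d\ge2$ and an irreducible generator $A=(a_{ef})$ on a finite set $E$, with stationary row vector $\pi$. Fix capacities $c_e\ge0$, with the time unit chosen so that $\pi c=1$, and put $\mathsf C=\operatorname{diag}(c)$.

Jobs arrive at rate $N(1-\varepsilon)$, where $0<\varepsilon\le1/2$. Each job samples $d$ servers uniformly with replacement and joins a shortest sampled queue, breaking ties uniformly. Server $i$ has queue length $Q_i$ and phase $J_i$, and completes jobs at rate $c_{J_i}$ when $Q_i>0$. The phases evolve independently with generator $\kappa A$. Write $\langle\cdot\rangle$ for the average over servers, and set
$$M=\langle Q_i\rangle,\qquad \mu^N=\langle\delta_{(Q_i,J_i)}\rangle .$$

### Previous results

The best previous result for this model is due to Kalimulina [K, Theorems 2.1 and 2.2]. Suppose that $\varepsilon_N=1/N$, that $\kappa_N/N\to\infty$, and that the fractional part of $\log_dN$ tends to $\theta$. Let $\omega(x)$ be such that the law on $\mathbb Z$ with tails $e^{-\omega(x)d^j}$ has mean $x$. She shows that the centered empirical law is close to this family, and that $M(Nt)-\lfloor\log_dN\rfloor$ converges to
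$$dX=\big((d-1)d^\theta\omega(X)-1\big)\,dt+\sqrt2\,dB. \tag{1}$$
She also proves convergence of the stationary laws, and leaves the sharpness of the switching condition open.

For constant service and fixed load $\rho<1$, the mean-field law $\zeta_\rho$ has tails $\rho^{(d^k-1)/(d-1)}$ [VDK, Mi]. For $\varepsilon_N$ of order $N^{-\alpha}$, Ying [Yi] justifies it, with error bounds, when $d=2$ and $\alpha<1/5$. Hurtado-Lange and Maguluri [HM2] obtain an exponential limit for fixed $d$ when $\alpha>3$.

Other recent work concerns different routing rules: full join-the-shortest-queue with $\alpha>1$ [JHM], its Markov-modulated version at fixed $N$ [HG], and policies giving priority to idle servers [Yo].

### The limiting objects

Let $\kappa\in(0,\infty]$, with $1/\infty=0$. Let $h$ solve $-Ah=c-\mathbf 1$, $\pi h=0$, and put
$$v=\pi\mathsf Ch=\tfrac12\sum_{e,f}\pi_ea_{ef}(h_f-h_e)^2,\qquad D=1+v/\kappa .$$
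Then $v>0$ exactly when $c$ is nonconstant.

**The exponent.** The Perron eigenvalue $\lambda(y)$ of $A+y\mathsf C$ is analytic and convex, with $\lambda(y)=y+vy^2+O(y^3)$. Hence $\ell(y)=\lambda(y)/y$ is nondecreasing and $\ell(0)=1$. Define $\gamma=\gamma(\kappa)\in(1,d]$ as the unique root of
$$\gamma\,\ell\big((\gamma-1)/\kappa\big)=d .$$
It is continuous and nondecreasing in $\kappa$. We have $\gamma<d$ exactly when $v/\kappa>0$, and
$$\log\gamma=\log d-(d-1)v/\kappa+O(\kappa^{-2}). \tag{2}$$

**The free walk.** For finite $\kappa$, this is the chain on $\mathbb Z\times E$ that steps up at rate $d$, steps down at rate $c_e$, and changes phase according to $\kappa A$. For $k\ge-1$, let $u(k,e)$ be its probability of ever visiting level $-1$ from $(k,e)$. By Lemma 5, the column vector $r=\lim_k\gamma^ku(k,\cdot)$ exists and is positive. For $\kappa=\infty$ put $r=\mathbf 1/d$.

**The profile.** Let $\mathcal P$ be the space of probability measures on $\mathbb Z\times E$ with finite first moment. Give it the Wasserstein metric $W$ for the cost $|j-j'|+1_{e\ne e'}$. For $\mu\in\mathcal P$, let $\mu_j$ be the row vector of masses at level $j$, and let $F_j=\sum_{k\le j}\mu_k$. With $|\cdot|$ the $\ell^1$ norm, put
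$$b_j(\mu)=\sum_{l=0}^{d-1}(1-|F_{j-1}|)^l(1-|F_j|)^{d-1-l}.$$
For finite $\kappa$, let $\Pi_x$ be the unique element of $\mathcal P$ with mean level $x$ that satisfies
$$-b_j\mu_j+\mu_{j+1}\mathsf C+\kappa F_jA=0\qquad(j\in\mathbb Z). \tag{3}$$
Proposition 10 proves existence and uniqueness. For $\kappa=\infty$, let $\Pi_x$ be the product of the law with tails $e^{-\omega(x)d^j}$ and $\pi$.

**The drift.** Set
$$g(x)=\sum_{j\in\mathbb Z}\gamma^{-j}\big(d-b_j(\Pi_x)\big)(\Pi_x)_j\,r. \tag{4}$$
By Proposition 11, $g$ is finite, continuous and strictly decreasing, and $g(x+1)=g(x)/\gamma$. For $\kappa=\infty$ or constant service, $g=(d-1)\omega$.

### New results

In both theorems $N\to\infty$, possibly along a subsequence, and
$$\varepsilon_N\to0,\qquad N\varepsilon_N\to\beta\in[0,\infty],\qquad \kappa_N\to\kappa\in(0,\infty].$$
Put
$$L_N=\frac{\log(1/\varepsilon_N)}{\log\gamma(\kappa_N)},$$
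and let $m_N$ be integers with $L_N-m_N\to\theta\in\mathbb R$. Every sequence with $\varepsilon_N\to0$ and $\inf\kappa_N>0$ has such subsequences. The objects $\gamma,D,\Pi,g$ refer to the limit $\kappa$.

**Theorem 1 (stationary limits).** Under the invariant law the following hold.

(a) $\mathbb E\,W(\mu^N,\Pi_M)\to0$. For fixed $n$, the total variation distance between the law of $(Q_i,J_i)_{i\le n}$ and $\mathbb E\,\Pi_M^{\otimes n}$ tends to zero.

(b) If $0<\beta<\infty$, then $M-m_N$ converges in distribution to the law with density
$$p(x)\propto\exp\Big\{-\frac\beta D\Big(x+\gamma^\theta\int_x^\infty g(y)\,dy\Big)\Big\}.$$

(c) If $\beta=\infty$, then $M-m_N\to g^{-1}(\gamma^{-\theta})$ in probability.

(d) If $\beta=0$, then $N\varepsilon_N(M-L_N)$ converges in distribution to an exponential variable with mean $D$.

**Theorem 2 (diffusion limit).** Let $0<\beta<\infty$ and put $Z=M-\langle h_{J_i}\rangle/\kappa_N$. Suppose that the initial empirical measures, shifted down by $m_N$, are tight in $\mathcal P$, and that $Z(0)-m_N\Rightarrow X(0)$. Fix $T<\infty$.

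(a) $Z(N\,\cdot)-m_N\Rightarrow X$ in the $J_1$ topology on $[0,T]$, where
$$dX=\beta\big(\gamma^\theta g(X)-1\big)\,dt+\sqrt{2D}\,dB \tag{5}$$
and the Brownian motion $B$ is independent of $X(0)$.

(b) For every $t_0>0$, $\sup_{t_0\le t\le T}|M(Nt)-Z(Nt)|\to0$ in probability. One may take $t_0=0$ if $\kappa=\infty$ or if the initial phase frequencies tend to $\pi$.

(c) The distance $W(\mu^N(s),\Pi_{M(s)})$ tends to zero in probability along every deterministic sequence $s=s_N\to\infty$. So does $\int_0^TW(\mu^N(Nt),\Pi_{M(Nt)})\,dt$.

The main theorems of [K] are the case $\varepsilon_N=1/N$, $\kappa_N/N\to\infty$.

**Corollary 3 (sharp switching threshold).** Let $c$ be nonconstant, let $\varepsilon_N=1/N$, and let $\kappa_N>0$ be arbitrary. Suppose that the fractional part of $\log_dN$ tends to $\theta$.

- If $(\log N)/\kappa_N\to a<\infty$, the limits of [K] hold with $d^\theta$ in (1) replaced by $d^\theta e^{(d-1)va/\log d}$.
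- If $(\log N)/\kappa_N\to\infty$, the stationary variables $Q_1-\log_dN$ are not tight.

Hence the stationary limit of [K] holds if and only if $\kappa_N/\log N\to\infty$.

**Corollary 4 (sharp mean-field range).** Let service be constant and $\varepsilon_N\to0$. The Wasserstein distance between the stationary empirical queue-length law and $\zeta_{1-\varepsilon_N}$ tends to zero in probability if and only if $N\varepsilon_N\to\infty$.

We do not obtain rates of convergence, and we do not identify limits when $\kappa_N\to0$.

### Method

The proof in [K] compares the system with constant service, at a cost of order $N/\kappa_N$. We instead add to each queue the expected service it would lose in the future if it received arrivals at rate $d$. This cancels the idleness term in the drift exactly. What replaces it is determined by the bulk of the empirical measure.

From [K] we adapt three ideas: a hyperbolic cosine potential (compare [PTW]), strict $\ell^1$ contraction of the flow on the whole line, and coupling to a conditioned stationary system. We also use the arrival coupling of [LM], Neuts' first-passage matrix [Ne], and the transform method of [HM1].

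## 2. A slow coordinate

In Sections 2 and 3, $N$, $\varepsilon$ and $\kappa\in[\kappa_*,\infty)$ are arbitrary. Positive constants $C,c_0$ depend only on $A,c,d$ and $\kappa_*>0$. Let $\mathcal L$ be the generator.

The arrival rate at server $i$ is $B_i=(1-\varepsilon)b_{Q_i}(\mu^N)\le d$. It is nonincreasing in $Q_i$, and $\langle B_i\rangle=1-\varepsilon$. From the definition of $b_j$,
$$|F_j|\le d-b_j\le d^2|F_j|. \tag{6}$$
Put $Z_i=Q_i-h_{J_i}/\kappa$ and $I_i=c_{J_i}1_{Q_i=0}$. Then $Z=\langle Z_i\rangle$ and
$$\mathcal LZ_i=B_i-1+I_i. \tag{7}$$
Phase jumps have rate $O(\kappa)$ and change $Z_i$ by $O(1/\kappa)$. So the jumps $\delta$ of each $Z_i$ satisfy
$$|\delta|\le C,\qquad \sum\text{rate}\cdot\delta^2\le C. \tag{8}$$

Consequently $\mathcal L\langle Z_i^2\rangle\le2\langle Q_i(B_i-1)\rangle+C\le-2\varepsilon M+C$. The chain is irreducible, so it has a unique invariant law. This law is exchangeable, has $\mathbb EM<\infty$, and has independent phases of law $\pi$.

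The jump rates are bounded, so in stationarity $\mathbb E\mathcal Lf=0$ for every integrable $f$. In particular, (7) gives $\mathbb EI_1=\varepsilon$. We also use the comparison theorem [MT, Theorem 14.3.7]: if $f,f_1,f_2\ge0$ and $\mathcal Lf\le f_2-f_1$, then $\mathbb Ef_1\le\mathbb Ef_2$.

For $z>1$ define
$$\Xi(z)=\kappa A+(z-1)\mathsf C-d(1-1/z)\,\mathrm{Id}.$$
For any column vector $\chi$, the generator of the free walk maps $z^{-j}\chi$ to $z^{-j}\Xi(z)\chi$. The Perron eigenvalue of $\Xi(z)$ is
$$\varphi(z)=(z-1)\big[\ell((z-1)/\kappa)-d/z\big].$$
It is negative on $(1,\gamma)$ and positive on $(\gamma,\infty)$, and $\varphi'(\gamma)>0$. Let $\chi(z)>0$ be the right Perron vector, normalized by $\pi\chi(z)=1$.

**Lemma 5.** We have $C^{-1}\le\gamma^ku(k,e)\le C$. Moreover $\gamma^ku(k,\cdot)\to r$, uniformly in $\kappa\ge\kappa_*$. The vector $r$ is a positive multiple of $\chi(\gamma)$ and is continuous in $\kappa\in[\kappa_*,\infty]$.

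*Proof.* Let $G_{ef}$ be the probability that the free walk started at $(1,e)$ reaches level $0$, and first does so in phase $f$. Then $u(k,\cdot)=G^{k+1}\mathbf 1$, and a first-step decomposition gives
$$\mathsf C(\mathrm{Id}-G)+d(G^2-G)+\kappa AG=0. \tag{9}$$

The walk drifts to $+\infty$ at speed $d-1$. By optional stopping, a function $f$ that is harmonic on levels $\ge1$ and vanishes at $+\infty$ satisfies $f(1,\cdot)=Gf(0,\cdot)$. With $\chi=\chi(\gamma)$, this gives $G\chi=\chi/\gamma$. The vector $\chi$ is the Perron vector of $A+\kappa^{-1}(\gamma-1)\mathsf C$. It is therefore continuous on $[\kappa_*,\infty]$, with value $\mathbf 1$ at $\infty$. The two-sided bound follows.

Next we show that $G$ is continuous in $\kappa$. Let $G'$ be a limit point of $G(\kappa_n)$, where $\kappa_n\to\kappa$. Then $G'\ge0$ and $G'\chi=\chi/\gamma$, so $(G')^j\to0$.

- If $\kappa<\infty$, then $G'$ solves (9). The columns of $j\mapsto(G')^j$ are then harmonic, and optional stopping gives $G'=G$.
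- If $\kappa=\infty$, then (9) gives $AG'=0$. So $G'=\mathbf 1q$ for a row vector $q$ with $q\mathbf 1=1/d$. Multiplying (9) on the left by $\pi$ and passing to the limit gives $q=\pi\mathsf C/d$.

Thus $G$ extends continuously to $[\kappa_*,\infty]$.

Column $f$ of $G$ is zero if $c_f=0$ and strictly positive otherwise. By Perron–Frobenius, $1$ is a simple eigenvalue of $\gamma G$ and all other eigenvalues have smaller modulus. By compactness, $(\gamma G)^k$ converges uniformly in $\kappa$ to its spectral projection, which is continuous in $\kappa$ and has range $\mathbb R\chi$. The remaining claims follow. ∎

For $q\ge-1$ put $\psi(q,e)=\sum_{k\ge q}u(k,e)$. This function is harmonic for the free walk at levels $q\ge0$, and $\psi(-1,e)-\psi(0,e)=1$. Hence $\psi_i=\psi(Q_i,J_i)$ satisfies
$$\mathcal L\psi_i=(d-B_i)\,u(Q_i,J_i)-I_i. \tag{10}$$
Define
$$Y=\langle Z_i+\psi_i\rangle,\qquad \Lambda=\big\langle(d-b_{Q_i})\,u(Q_i,J_i)\big\rangle,\qquad U=\langle\gamma^{-Q_i}\rangle .$$
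Then $|Y-M|\le C$, $0\le Y-Z\le CU$ and $0\le\Lambda\le CU$. The idleness terms in (7) and (10) cancel, leaving
$$\mathcal LY=\Lambda-\varepsilon+\varepsilon\,\langle b_{Q_i}u(Q_i,J_i)\rangle . \tag{11}$$
The last term lies in $[0,C\varepsilon U]$.

Harmonicity gives $\kappa A\psi(q,\cdot)=O(\gamma^{-q})$. The kernel of $A$ consists of the constants, so $|\psi(q,e)-\psi(q,f)|\le C\gamma^{-q}/\kappa$. Thus $Y$ has jumps of size at most $C/N$, and $\Gamma=\sum\text{rate}\cdot(\text{jump of }Y)^2$ satisfies
$$N\Gamma=\Big\langle B_i+c_{J_i}+\kappa^{-1}\sum_fa_{J_if}(h_f-h_{J_i})^2\Big\rangle+O(U).$$
In stationarity the phases are independent, so
$$\mathbb E|N\Gamma-2D|\le C\tau,\qquad\text{where }\tau=\varepsilon+N^{-1/2}+\mathbb EU. \tag{12}$$

Let $f\in C_b^2(\mathbb R)$. Apply stationarity and Taylor's formula to a primitive of $f$, evaluated at $Y$. With supremum norms, this gives
$$\Big|\mathbb E[(\Lambda-\varepsilon)f(Y)]+\frac DN\,\mathbb Ef'(Y)\Big|\le C\tau\Big(\varepsilon\|f\|+\frac{\|f'\|}N\Big)+\frac{C\|f''\|}{N^2}. \tag{13}$$

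## 3. Uniform estimates

**Lemma 6.** There are constants $K$ and $\eta\in(0,\log\gamma(\kappa_*)]$ such that $H=\langle e^{\eta|Q_i-M|}\rangle$ satisfies, in stationarity,
$$\mathbb EH\le C,\qquad \mathbb P(H>K)\le CN^{-4}.$$
From any deterministic state, $\sup_s\mathbb EH(s)\le CH(0)$.

*Proof.* For $0<t\le1$ put $\Phi_t=\langle\cosh t(Z_i-Z)\rangle$ and $f_i=\sinh t(Q_i-M)$. A jump $\delta$ of $Z_j$ changes $Z_i-Z$ by $\delta(1_{i=j}-1/N)$. Also $Z_i-Z=Q_i-M+O(1)$. By (7), (8) and Taylor's formula,
$$\mathcal L\Phi_t\le t\big\langle(f_i-\langle f\rangle)(B_i+I_i)\big\rangle+Ct^2\Phi_t .$$
The contribution of $I_i$ is nonpositive, because an empty queue minimizes $f_i$. The minimum of $d$ samples is at most the minimum of two, so
$$\big\langle(f_i-\langle f\rangle)B_i\big\rangle\le-\frac1{4N^2}\sum_{i,j}|f_i-f_j| .$$

For real $a,a'$ we have
$$|\sinh a-\sinh a'|\ge\frac{\sinh a}{2a}\,|a-a'|.$$
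To check this, take $a>0$. The slope of the chord is at least $\sinh(a)/a$ if $a'\ge0$ or $a'\le-a$, and at least $\sinh(a)/(2a)$ otherwise.

Since $\langle Q_j-M\rangle=0$, Jensen's inequality now gives $N^{-1}\sum_j|f_i-f_j|\ge|f_i|/2$. Using $|\sinh|\ge\cosh-1$, we obtain constants $K_0$ and $t_*\in(0,\log\gamma(\kappa_*)]$ such that
$$\mathcal L\Phi_t\le-c_0t(\Phi_t-K_0)\qquad(0<t\le t_*). \tag{14}$$
Take $\eta=t_*/8$. The functions $H$ and $\Phi_\eta$ are comparable up to constants. So (14) gives both expectation bounds, as well as $\mathbb E\Phi_{t_*}\le K_0$.

Put $\phi_j=\cosh\eta(Z_j-Z)$, so that $\langle\phi_j^8\rangle\le\Phi_{t_*}$. A jump $\delta$ of $Z_j$ changes $\Phi_\eta$ by at most $C|\delta|(\phi_j+\Phi_\eta)/N$. Hence, for $n=2$ and $n=8$,
$$\Gamma_n:=\sum\text{rate}\cdot|\text{jump of }\Phi_\eta|^n\le CN^{1-n}\langle\phi_j^n\rangle .$$
For $V=(\Phi_\eta-K_0)_+$, Taylor's formula, (14) and Young's inequality give
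$$\mathcal LV^8\le-c_0V^8+CV^6\Gamma_2+C\Gamma_8\le-\tfrac12c_0V^8+CN^{-4}\Phi_{t_*}.$$
Thus $\mathbb EV^8\le CN^{-4}$, and Markov's inequality completes the proof. ∎

For real $n$, split $\Lambda=\Lambda^{<n}+\Lambda^{\ge n}$ according to whether $Q_i<n$. Clearly $\Lambda^{\ge n}\le C\gamma^{-n}$. Choose $R_0>0$ with $d^2Ke^{-\eta R_0}\le1$, and put $L=\log_\gamma(1/\varepsilon)$.

**Lemma 7.** In stationarity:

(a) $\mathbb P(M\le x)\le C\varepsilon\gamma^x+CN^{-4}$.

(b) $\mathbb E[\Lambda^{<n};M\ge x]\le C\varepsilon e^{-\eta(x-n)}+CN^{-4}$ for $n\le x-R_0$.

(c) $\mathbb E[\Lambda;M\ge L+2R]\le C\varepsilon e^{-\eta R}+CN^{-4}$ for $R\ge R_0$.

(d) $\mathbb E[\Lambda;M\le x]\le C(\varepsilon+1/N)\,\mathbb P(M\le x+C)$.

*Proof.* (a) On $\{H\le K\}$, the level $n=\lceil M+R_0\rceil$ has $|F_n|\ge1/2$. By (6),
$$\Lambda\ge c_0\gamma^{-n}\sum_{k\le n}|\mu^N_k|\,|F_k|\ge\tfrac12c_0\gamma^{-n}|F_n|^2\ge\gamma^{-M}/C .$$
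By (11), $\mathbb E\Lambda\le\varepsilon$. Apply Markov's inequality and Lemma 6.

(b) We first prove the flux bound
$$\mathbb E[B_1;Q_1=k]\le C\varepsilon\gamma^k. \tag{15}$$
Put $a=\gamma^{-k}$ and $f(y)=y^2/(y+a)$ for $y\ge0$. Then $0\le f'\le1$ and $f''(y)=2a^2/(y+a)^3$. An arrival when $Q_1=k$ moves $\psi_1$ by at least $a/C$ within $[0,Ca]$. Its second-order Taylor remainder is therefore at least $c_0a$. All other remainders are nonnegative, and $\mathcal L\psi_1\ge-I_1$ by (10). Hence
$$\mathcal Lf(\psi_1)\ge-I_1+c_0\,a\,B_11_{Q_1=k}.$$
Taking expectations proves (15).

On $\{H\le K,\ M\ge x\}$, (6) gives $d-b_k\le d^2Ke^{-\eta(x-k)}\le1$ for all $k<n$. In particular $B_i\ge1/2$ whenever $Q_i<n$. So on this event
$$\Lambda^{<n}\le C\sum_{k<n}e^{-\eta(x-k)}\gamma^{-k}\langle B_i1_{Q_i=k}\rangle .$$
Now use (15). On $\{H>K\}$ use $\Lambda\le C$.

(c) Take $n=L+R$ and $x=L+2R$ in (b), and add the bound on $\Lambda^{\ge n}$.

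(d) Let $f$ equal $1$ on $(-\infty,x]$, equal $0$ on $[x+1,\infty)$, and be linear in between. Apply stationarity to a primitive of $f$, evaluated at $Y$. The Taylor remainder is at most $CN^{-1}1_{Y\le x+C}$ in absolute value. By (11),
$$\mathbb E[\Lambda f(Y)]\le(\varepsilon+C/N)\,\mathbb P(Y\le x+C).$$
Since $|Y-M|\le C$, shifting $x$ by a constant gives (d). ∎

## 4. The flow on the whole line

From now on $\kappa\in(0,\infty]$ is the limit of $\kappa_N\ge\kappa_*$. Put
$$\mathcal Q(\mu)_j=b_{j-1}\mu_{j-1}-b_j\mu_j+(\mu_{j+1}-\mu_j)\mathsf C .$$
The rates $b_j(\mu)$ are bounded and Lipschitz in the $\ell^1$ norm, uniformly in $j$. For finite $\kappa$, Picard iteration therefore gives a unique flow $\mathcal S_s$ on probability measures solving $\dot\mu=\mathcal Q(\mu)+\kappa\mu A$. Its fixed points are the solutions of (3).

For $\kappa=\infty$ and $s>0$, define $\mathcal S_s\mu$ by running the constant-service flow on the level marginal and taking the product with $\pi$. In both cases
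$$\mathcal S_s\mu=\mu P_s+\int_0^s\mathcal Q(\mathcal S_t\mu)P_{s-t}\,dt\qquad(s>0), \tag{16}$$
where $P_s=e^{s\kappa A}$ for finite $\kappa$, and $P_s=\mathbf 1\pi$ for $\kappa=\infty$.

**Lemma 8.** Let $\varepsilon_N\to0$, and let $\nu^N(s)$ be $\mu^N(s)$ shifted down by integers $n_N\to\infty$. Suppose that the initial states are deterministic and $\nu^N(0)\to\mu$ in $\mathcal P$. Then for each $s>0$,
$$\mathbb E\,W(\nu^N(s),\mathcal S_s\mu)\to0,\qquad \mathbb E\sup_{t\le s}|Z(t)-Z(0)|\to0 .$$

*Proof.* Each queue jumps at bounded rate, so
$$\lim_{R\to\infty}\limsup_N\ \sup_{t\le s}\ \mathbb E\sum_{|j|>R}|j|\,|\nu^N_j(t)|=0. \tag{17}$$
In particular $\sup_{t\le s}\mathbb E\langle I_i(t)\rangle\to0$. The second claim then follows from (7), (8) and Doob's inequality.

Let $P^N_s=e^{s\kappa_NA}$, which tends to $P_s$ for each $s>0$. Apply Dynkin's formula to $t\mapsto\nu^N(t)P^N_{s-t}$. It shows that $\nu^N$ satisfies (16), with $P^N$ in place of $P$, up to two errors.

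The first error has $\ell^1$ norm at most $2\int_0^s(\varepsilon_N+\langle I_i(t)\rangle)\,dt$. The second is the terminal value of a martingale. Any two rows of $P^N_t$ differ by $O(e^{-c_0\kappa_Nt})$, so each coordinate of this martingale has second moment at most
$$\frac CN\int_0^s\big(1+\kappa_Ne^{-c_0\kappa_Nt}\big)\,dt\le\frac{C(1+s)}N .$$

Subtract (16), sum over $|j|\le R$, and let $N\to\infty$ and then $R\to\infty$, using (17). The bounded function $\mathcal E(s)=\limsup_N\mathbb E\|\nu^N(s)-\mathcal S_s\mu\|_1$ then satisfies $\mathcal E(s)\le C\int_0^s\mathcal E(t)\,dt$. So $\mathcal E=0$. By (17), $\mathcal S_s\mu\in\mathcal P$ and the convergence holds in $W$. ∎

**Lemma 9.** Two copies of the system, started from given states, can be coupled so that
$$\mathbb E\sup_{s\ge0}W(\mu^N(s),\tilde\mu^N(s))\le C\,W(\mu^N(0),\tilde\mu^N(0)).$$

*Proof.* Label the servers according to an optimal initial pairing. Give both copies the same arrivals and ordered samples, and route each job to the first shortest queue in its sample. By symmetry this produces the correct rates.

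An arrival sent to $i$ in the first copy and to $j$ in the second can increase $\sum_k|Q_k-\tilde Q_k|$ only if $i\ne j$, $Q_i\ge\tilde Q_i$ and $\tilde Q_j\ge Q_j$. In that case
$$Q_i\le Q_j\le\tilde Q_j\le\tilde Q_i\le Q_i .$$
Both servers are then shortest in both copies, which contradicts the common tie rule.

Run paired phases independently until they meet, and together afterwards. The mean meeting time is at most $C/\kappa_*$. When the phases agree, use common service clocks, which do not increase the distance. Each initially mismatched pair has at most $C$ services in expectation before its phases meet, and each adds at most one to the sum. ∎

Put $\mathsf x(\mu)=\sum_j\mu_j(j\mathbf 1-h/\kappa)$. Every $\mu\in\mathcal P$ is a limit of initial states as in Lemma 8. So Lemmas 8 and 9 give, for all $s>0$,
$$\mathsf x(\mathcal S_s\mu)=\mathsf x(\mu),\qquad W(\mathcal S_s\mu,\mathcal S_s\mu')\le C\,W(\mu,\mu'). \tag{18}$$
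For finitely supported $\mu$, Lemmas 6 and 8 and Fatou's lemma also give
$$\sup_s\sum_je^{\eta|j|}\,|(\mathcal S_s\mu)_j|<\infty. \tag{19}$$

**Proposition 10.** For each $x\in\mathbb R$, the flow has a unique fixed point $\Pi_x\in\mathcal P$ with mean $x$. It has an exponential moment, and its cumulative vectors $F_j^x$ are nonincreasing in $x$. Moreover $W(\Pi_x,\Pi_y)=|x-y|$, and $\mathcal S_s\mu\to\Pi_{\mathsf x(\mu)}$ as $s\to\infty$ for every $\mu\in\mathcal P$.

*Proof.* The case $\kappa=\infty$ reduces to a one-point phase space. There the laws with tails $e^{-\omega d^j}$ solve (3), and $\kappa$ plays no role. So assume $\kappa<\infty$.

*Contraction.* Let $\mu,\mu'\in\mathcal P$ both have phase marginal $\pi$, and put $w=F-F'$. Monotone coupling within each phase, and the tail-sum formula, give
$$W(\mu,\mu')\le\|w\|_1\le\sum_j|j|\,|\mu_j-\mu'_j| .$$
So $\|w\|_1$ is a $W$-continuous metric on such measures. The entries of $w$ sum to the mean of $\mu'$ minus the mean of $\mu$.

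Along the flow, $\dot F_j$ equals the left side of (3), with $\mu_j=F_j-F_{j-1}$. The Jacobian of this vector field has nonnegative off-diagonal entries, because $b_j$ decreases in $|F_{j-1}|$ and in $|F_j|$. Furthermore
$$\dot F_j\mathbf 1=q_j-q_{j-1},\qquad q_j=(1-|F_j|)^d+F_{j+1}c .$$
By telescoping, the derivatives with respect to any one variable sum to zero.

Integrating the Jacobian along the segment from $F'$ to $F$ gives
$$\dot w=w\,\mathcal K(s), \tag{20}$$
where $\mathcal K(s)$ is a Markov generator on $\mathbb Z\times E$. Its rates are bounded, and its jumps change the level by at most one. It moves $(j,e)$ to $(j-1,e)$ at rate $c_e$, and to $(j,f)$ at rate at least $\kappa a_{ef}$.

From any two states, this chain can therefore reach a common state in any positive time. Hence $\|w\|_1$ is nonincreasing, and it strictly decreases if $w$ has entries of both signs.

In particular, the difference $w$ of two fixed points has one sign. This proves uniqueness and ordering. It also gives $|x-y|\le W(\Pi_x,\Pi_y)\le\|w\|_1=|x-y|$.

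*Existence and attraction.* By (19), finitely supported measures have relatively compact orbits. By (18), density and completeness, so does every $\mu\in\mathcal P$.

Let $\Omega$ be the set of limit points of $\mathcal S_s\mu$ as $s\to\infty$. It is nonempty and compact, and $\mathcal S_s\Omega=\Omega$ for all $s$. Its elements have phase marginal $\pi$ and mean $\mathsf x(\mu)$.

Suppose that $\Omega$ had positive diameter in the metric $\|w\|_1$. A pair attaining the diameter is the image under $\mathcal S_1$ of another pair in $\Omega$. By strict contraction that pair is farther apart, which is impossible. So $\Omega$ is a single fixed point.

Finally, start from a finitely supported $\mu$ with $\mathsf x(\mu)=x$. The limit is $\Pi_x$, and (19) gives its exponential moment. ∎

By uniqueness, $\Pi_{x+1}$ is the unit shift of $\Pi_x$.

**Proposition 11.** The series (4) converges locally uniformly. Its sum is positive, continuous and strictly decreasing, and $g(x+1)=g(x)/\gamma$. If $\kappa=\infty$ or service is constant, then $g=(d-1)\omega$.

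*Proof.* As before, assume $\kappa<\infty$. For $\mu=\Pi_x$ put $\sigma_j=(d-b_j)\mu_j$. By (6), $|\sigma_j|\le d^2|F_j|^2$. Define
$$\hat F(z)=\sum_jz^{-j}F_j,\qquad \hat\sigma(z)=\sum_jz^{-j}\sigma_j .$$
By the exponential moment, $\hat F$ converges on a maximal annulus $1<|z|<z_*$ with $z_*>1$. Then $\hat\sigma$ converges on $1<|z|<z_*^2$. Equation (3) becomes
$$\hat F(z)\,\Xi(z)=-\hat\sigma(z). \tag{21}$$

*Convergence.* We use Pringsheim's theorem: a power series with nonnegative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence. It applies to the part of $\hat F\mathbf 1$ with $j<0$.

Since $\Xi(z)$ is invertible for $1<z<\gamma$, (21) forces $z_*\ge\gamma$. Thus $\sum_j\gamma^{-j}|F_j^x|^2<\infty$. Monotonicity of $F^x$ in $x$ now gives locally uniform convergence and continuity. Positivity and the shift relation are immediate.

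*Monotonicity.* Let $l>0$ be the left null vector of $\Xi(\gamma)$ with $lr=1$. The matrix $\Xi(z)^{-1}$ has a simple pole at $\gamma$, with residue $rl/\varphi'(\gamma)$. Since $g(x)=\hat\sigma(\gamma)r$, (21) gives
$$\hat F^x(z)=\frac{g(x)\,l}{\varphi'(\gamma)(\gamma-z)}+\text{a function analytic at }\gamma .$$
For $x<y$, the difference $w=F^x-F^y$ is nonnegative and nonzero. Hence $g(x)\ge g(y)$.

Suppose that equality holds. Then $\hat F^x-\hat F^y$ is analytic at $\gamma$. By Pringsheim's theorem, $\sum_jz^{-j}|w_j|<\infty$ for some $z>\gamma$.

By (20), $w\mathcal K=0$. The rates of $\mathcal K$ tend to those of the free walk as $j\to-\infty$. Since $\varphi(z)>0$, the function $f(j,\cdot)=z^{-j}\chi(z)$ satisfies $\mathcal Kf>0$ on $\{f>a\}$ for large $a$. By convexity,
$$\mathcal K(f-a)_+\ge1_{f>a}\,\mathcal Kf\ge0 .$$
The left side sums to zero against $w$, by absolute convergence. So $w$ vanishes on $\{f>a\}$, which contains all sufficiently low levels.

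But the support of an invariant measure is closed under transitions, and $\mathcal K$ reaches arbitrarily low levels from every state. Thus $w=0$, a contradiction.

*Constant service.* The level masses $p_j$ satisfy $b_jp_j=p_{j+1}$. So (4) telescopes:
$$g=\sum_j\big(d^{-j}p_j-d^{-j-1}p_{j+1}\big)=\lim_{j\to-\infty}d^{-j}p_j=(d-1)\omega. \qquad ∎$$

## 5. Proof of Theorem 1

Write $\varepsilon=\varepsilon_N$ and $\gamma_N=\gamma(\kappa_N)$. The quantities $u,Y,\Lambda,U$ are those of the $N$th system.

By Lemma 7(a), $M\to\infty$ in probability. We also have
$$U\le\min(1,He^{-\eta M}). \tag{22}$$
Hence $\mathbb EU\to0$. It follows that $\tau\to0$, that $\mathbb E\Lambda/\varepsilon\to1$, and that $Y-M\to0$ in probability.

**Part (a).** Put $\Delta(\mu)=W(\mu,\Pi_{\operatorname{mean}(\mu)})$. This function is $2$-Lipschitz and invariant under integer shifts.

Shift $\mu^N(0)$ down by $n_N=\lfloor M(0)\rfloor$. By Lemma 6 the shifted measures are tight in $\mathcal P$. Given any subsequence, pass to a further one and use Skorokhod representation. We may then assume that, almost surely, they converge to some $\nu$ and $n_N\to\infty$.

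Apply Lemma 8 conditionally on the initial state. It gives $\Delta(\mu^N(s))\Rightarrow\Delta(\mathcal S_s\nu)$ for every $s>0$. By stationarity, the limit law does not depend on $s$. By Proposition 10, $\Delta(\mathcal S_s\nu)\to0$ as $s\to\infty$. So $\Delta(\mu^N)\to0$ in probability.

Since $\Delta(\mu^N)\le C+\eta^{-1}\log H$, the convergence also holds in mean.

Given $\mu^N$, the tagged pairs form a sample without replacement. The total variation distance in (a) is therefore at most $n^2/N+n\,\mathbb E\Delta(\mu^N)$.

**Parts (b) and (c).** Let $\beta>0$, so that $N^{-4}=o(\varepsilon)$. Put $X_N=M-m_N$. We claim that for every $R$,
$$\mathbb E\Big[\,\big|\Lambda/\varepsilon-\gamma^\theta g(X_N)\big|\,;\ |X_N|\le R\Big]\to0. \tag{23}$$

By Lemma 5, $u(m_N+j,\cdot)/\varepsilon\to\gamma^{\theta-j}r$ for each fixed $j$. Fix $n$. By part (a), the contribution to $\Lambda/\varepsilon$ of the levels $m_N+j$ with $|j|\le n$ differs by $o(1)$ in mean from the corresponding partial sum of $\gamma^\theta g(X_N)$.

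On $\{|X_N|\le R\}$, the lower levels contribute at most $Ce^{-\eta(n-R)}+o(1)$ in mean, by Lemma 7(b). The higher levels contribute $O(e^{-\eta n})$. Letting $n\to\infty$ and using Proposition 11 proves (23).

Dividing (13) by $\varepsilon$ gives, for $f\in C_b^2$,
$$\mathbb E\big[(\Lambda/\varepsilon-1)f(Y-m_N)\big]+(D/\beta)\,\mathbb Ef'(Y-m_N)\to0. \tag{24}$$

Let $\nu$ be a subsequential limit law of $X_N$ on $[-\infty,\infty]$. Lemma 7(a) excludes mass at $-\infty$. Apply (24) to translates of a fixed smooth function, rising from $0$ to $1$ on $[R,R+1]$. With Lemma 7(c), this gives for large $R$
$$\nu(\{+\infty\})\le O\big(e^{-\eta R/2}\big)+O\big(\nu([R,R+1])\big).$$
The right side tends to zero as $R\to\infty$. So $\nu$ is a probability law on $\mathbb R$.

For $f\in C_c^\infty(\mathbb R)$, (23) and (24) yield
$$\int\big[(\gamma^\theta g-1)f+(D/\beta)f'\big]\,d\nu=0 .$$
If $\beta<\infty$, this says that $\nu'=(\beta/D)(\gamma^\theta g-1)\nu$ as distributions. Its only probability solution has density $p$, which is normalizable because $g(x)\asymp\gamma^{-x}$. If $\beta=\infty$, it says that $\nu$ is carried by the single point where $\gamma^\theta g=1$.

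**Part (d).** Let $N\varepsilon\to0$. We claim that there are numbers $R_N$ with $N\varepsilon R_N\to0$ and
$$\mathbb E[\Lambda;\ |M-L_N|>2R_N]=o(\varepsilon). \tag{25}$$
We treat two sets of indices separately.

*Indices with $\varepsilon\le N^{-2}$.* Take $R_N=\eta^{-1}\log(1/\varepsilon)\ge L_N$. Then $N\varepsilon R_N\le\sqrt\varepsilon\,R_N\to0$. The event in (25) forces $M>2R_N$. By (22) and Lemma 6, the expectation is at most $C\varepsilon^2$.

*Indices with $\varepsilon>N^{-2}$.* Take $R_N=(N\varepsilon)^{-1/2}\to\infty$. Lemma 7(c) handles $M>L_N+2R_N$. By Lemma 7(a) and (d), the other side contributes at most
$$CN^{-1}\big(\gamma_N^{-2R_N}+N^{-4}\big)=C\varepsilon R_N^2\gamma_N^{-2R_N}+CN^{-5}=o(\varepsilon).$$
This proves (25).

Fix $\xi\in\mathbb R$ and let $f(y)=e^{\mathrm i\xi N\varepsilon(y-L_N)}$. By (25), $\mathbb E[\Lambda f(Y)]/\varepsilon\to1$. For this $f$, the right side of (13) is $o(\varepsilon)$. Therefore
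$$(1-\mathrm i\xi D)\,\mathbb Ef(Y)\to1 .$$
The function $(1-\mathrm i\xi D)^{-1}$ is the characteristic function of the exponential law with mean $D$. Since $|Y-M|\le C$, part (d) follows. ∎

## 6. Proof of Theorem 2

The drift in (5) is continuous and decreasing. So (5) has a unique global solution, and the distance between two solutions driven by the same noise is nonincreasing.

We use one elementary bound. If a Markov chain leaves a set $\mathcal B$ at rate at most $q$, then
$$\mathbb P(\text{it visits }\mathcal B\text{ during }[s_0,s_1])\le\big(1+q(s_1-s_0)\big)\sup_{s_0\le s\le s_1}\mathbb P(\text{it is in }\mathcal B\text{ at time }s). \tag{26}$$
Indeed, after a visit the chain either leaves $\mathcal B$ by time $s_1$ or is in $\mathcal B$ at time $s_1$.

**Step 1: stationary initial states.** Put $Y_N(t)=Y(Nt)-m_N$. By (11),
$$Y_N(t)=Y_N(0)+N\varepsilon\int_0^t\big(\Lambda/\varepsilon-1+O(U)\big)(Ns)\,ds+\mathcal M_N(t).$$
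The martingale $\mathcal M_N$ has jumps of size at most $C/N$. By (12), its bracket tends to $2Dt$.

The martingale functional central limit theorem [EK, Theorem 7.1.4] gives $\mathcal M_N\Rightarrow\sqrt{2D}\,B$. It also applies after conditioning on time-zero events whose probabilities are bounded below. So $B$ is independent of the initial value in any joint limit.

By (23) and Theorem 1(b), $\Lambda/\varepsilon\Rightarrow\gamma^\theta g(X)$, where $X$ has density $p$. Integrating $p'=(\beta/D)(\gamma^\theta g-1)p$ shows that this limit has mean $1$. Since $\Lambda\ge0$ and $\mathbb E\Lambda/\varepsilon\to1$, the variables $\Lambda/\varepsilon$ are uniformly integrable.

For any $a>0$, the integral of $\Lambda(Ns)/\varepsilon$ over any subinterval of $[0,T]$ of length $\delta$ is at most
$$a\delta+\int_0^T\big(\Lambda(Ns)/\varepsilon-a\big)_+\,ds .$$
By stationarity and uniform integrability, $Y_N$ is therefore tight with continuous limits.

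On the event that the path stays in a fixed compact interval, (23) lets us replace $\Lambda/\varepsilon$ by $\gamma^\theta g(Y_N)$ in the drift integral. So every limit solves (5), with initial density $p$.

The set $\{H>K\}$ can be left only by a queue jump, and these have total rate at most $CN$. By Lemma 6 and (26), $\sup_{s\le NT}H(s)\le K$ with probability tending to one. Tightness of $Y_N$ gives $\inf_{s\le NT}M(s)\to\infty$ in probability. By (22), $\sup_{s\le NT}|Y(s)-Z(s)|\to0$ in probability. This proves (a) in stationarity.

**Step 2: general initial states.** By tightness, Skorokhod representation and conditioning, it suffices to treat deterministic initial states whose shifted empirical measures converge to some $\mu\in\mathcal P$. Then $Z(0)-m_N\to x:=\mathsf x(\mu)$.

Fix $\delta>0$. By Proposition 10, choose $s>0$ with $W(\mathcal S_s\mu,\Pi_x)<\delta$.

Start a reference system $\tilde\mu^N$ from the invariant law conditioned on $|M-m_N-x|<\delta$. This event has positive limiting probability. Hence Theorem 1(a) gives
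$$\sup_{t\ge0}\mathbb E\Delta(\tilde\mu^N(t))\to0 .$$
By Step 1, $\tilde Z(N\,\cdot)-m_N$ converges to a solution of (5) started within $\delta$ of $x$. That solution stays within $\delta$ of the solution started at $x$ and driven by the same noise.

Lemma 8 gives $\limsup_N\mathbb E\,W(\mu^N(s),\tilde\mu^N(0))\le2\delta$. By Lemma 9, the systems can be coupled so that
$$\limsup_N\ \mathbb E\sup_{t\ge0}W\big(\mu^N(s+t),\tilde\mu^N(t)\big)\le C\delta. \tag{27}$$

The quantity $Z$ is a $C$-Lipschitz function of the empirical measure. By Lemma 8 it changes by $o(1)$ during $[0,s]$. The shift $s/N$ of accelerated time is negligible, because the limit of the reference process is continuous. Letting $\delta\to0$ proves (a).

From (27) we also get $\limsup_N\sup_{t\ge s}\mathbb E\Delta(\mu^N(t))\le C\delta$. By (17), $\mathbb E\Delta(\mu^N(t))$ stays bounded on $[0,s]$. These two bounds prove (c).

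For (b), recall that $M-Z=\langle h_{J_i}\rangle/\kappa_N$. If $\kappa=\infty$, this vanishes uniformly. Otherwise $\kappa_N$ is bounded, and the total jump rate is $O(N)$.

Given the initial state, the phases are independent. Also $\mathbb E\langle h_{J_i(t)}\rangle\to0$ uniformly for $t\ge Nt_0$, and uniformly for $t\ge0$ if the initial phase frequencies tend to $\pi$. For these $t$ and fixed $\delta>0$, Hoeffding's inequality makes $\mathbb P(|\langle h_{J_i(t)}\rangle|>\delta)$ exponentially small in $N$. Now apply (26). ∎

## 7. Proofs of the corollaries

**Corollary 3.** Suppose $(\log N)/\kappa_N\to a<\infty$. By (2),
$$L_N-\log_dN\to\frac{(d-1)va}{(\log d)^2}.$$
Apply Theorems 1 and 2 with $\kappa=\infty$, $\beta=1$ and $m_N=\lfloor\log_dN\rfloor$. This gives the first assertion. Different values of $a$ give different functions $p'/p$, and hence different stationary limits.

Now suppose $(\log N)/\kappa_N\to\infty$. Along a subsequence on which $\kappa_N$ is bounded away from zero, (2) and $\gamma(\kappa_N)<d$ give $L_N-\log_dN\to\infty$. But $Q_1-L_N$ is tight by Theorem 1. So $Q_1-\log_dN$ is not tight.

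It remains to treat $\kappa_N\to0$. Choose a phase $e$ with $c_e>1$, and put $p_k=\mathbb P(Q_1=k,J_1=e)$. The identity $\mathbb EI_1=1/N$ holds for every switching rate and gives $p_0\le1/N$. Stationary balance for the set $\{Q_1\le k,\ J_1=e\}$ gives
$$c_e\,p_{k+1}\le d\,p_k+\kappa_N|a_{ee}|\sum_{l\le k}p_l .$$
Fix $z$ with $\max(1,d/c_e)<z<d$. For large $N$, induction gives $p_k\le z^k/N$ for all $k$. Hence $\mathbb P(Q_1\le\log_dN+R,\ J_1=e)\to0$ for every $R$. Since $\mathbb P(J_1=e)=\pi_e>0$, tightness fails.

The final equivalence follows by passing to subsequences along which $(\log N)/\kappa_N$ converges in $[0,\infty]$. ∎

**Corollary 4.** Take a one-point phase space, and pass to a subsequence as in Theorem 1.

If $\beta=\infty$, the limiting centered mean $x$ satisfies $(d-1)d^\theta\omega(x)=1$. So $\Pi_x$ has tails $\exp(-d^{j-\theta}/(d-1))$. The tails of $\zeta_{1-\varepsilon_N}$ at the levels $m_N+j$ converge to the same values. By dominated convergence, the sum over $j$ of the absolute differences tends to zero. That sum is the Wasserstein distance, so Theorem 1(a) and (c) give the claim.

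If $\beta<\infty$, Theorem 1(b) and (d) show that $M$ is not within $o(1)$ of any deterministic sequence in probability. The Wasserstein distance dominates the difference of means, so it does not tend to zero. ∎
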